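\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}

\title{\bf Maximum information divergence from linear\\ and box models by a pointwise bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandr and Ho\c{s}ten proved that the maximum information divergence from a linear model is achieved at a vertex of the logarithmic Voronoi polytope at a vertex of the model. We prove this in a few lines, together with a formula for the maximum. The proof needs neither a description of these polytopes nor the convexity of the divergence. Its only estimate bounds a sum of nonnegative numbers below by one of its terms. The same estimate gives a self-contained proof of their theorem on box models and proves their conjecture on trapezoid models.
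\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\Delta_{n-1}$ for the simplex of probability distributions on $[n]=\{1,\ldots,n\}$, and $e_1,\ldots,e_n$ for its vertices. The information divergence of $p,q\in\Delta_{n-1}$ is
$$D(p\parallel q)\,=\sum_{i\in\supp(p)}p_i\log\frac{p_i}{q_i},$$
where a term with $q_i=0$ equals $+\infty$. For a nonempty compact model $\M\subseteq\Delta_{n-1}$, set
$$D_\M(p)=\min_{q\in\M}D(p\parallel q)\qquad\text{and}\qquad D(\M)=\sup_{p\in\Delta_{n-1}}D_\M(p).$$
A point $p$ with $D_\M(p)=D(\M)$ is a \emph{maximizer}. Our aim is a simpler proof of the theorem of Alexandr and Ho\c{s}ten on maximizers for linear models, the result announced in the abstract of \cite{AH23}. We also reprove their exact result for a family of toric models, the box models.

\subsection{Related prior work}

The maximization problem goes back to Ay \cite{Ay02}. Mat\'u\v{s} and Ay \cite{MA03} solved it for convex exponential families, which include the partition models; see also \cite[Section 3]{Rauh13}. General linear models are treated in \cite[Section 2]{AH23}. That proof starts from the theorem of Alexandr and Heaton that the logarithmic Voronoi cells of a linear model are polytopes \cite{AH21}, and uses strict convexity to pass to their vertices. It then invokes Alexandr's parametrization of these vertices by co-circuits \cite{Al24}, normalizes each co-circuit over the whole model, and shows that the divergence along each resulting family of vertices is linear.

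A related result is known in quantum information. Regula, Bu, Takagi and Liu \cite[Section IV]{RBTL20} show that the relative entropy from a closed convex set of quantum states is maximized by a pure state whose largest overlap with the set is as small as possible. The formula in Theorem~\ref{thm:linear} is the classical counterpart of their result, and the idea of that formula should be credited to them. Their proof uses convex duality and the structure of an optimal dual witness. One can also reach the formula through the standard fact that $D_\M$ is convex when $\M$ is convex. This fact follows from the joint convexity of the divergence \cite[Theorem 2.7.2]{CT06} by mixing minimizers. We borrow that mixture, but we estimate it one coordinate at a time, which makes both duality and joint convexity unnecessary.

Ay and Knauf \cite{AK06} classified the maximizers for independence models whose variables have equally many states. Jur\'i\v{c}ek \cite{Jur11} deduced the multinomial case by a transfer theorem for exchangeable distributions; a short account is in \cite[Section 3.1]{MRA13}. The proof for box models in \cite[Section 6.2]{AH23} relies on both the classification and the transfer theorem. Ours uses neither.

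\subsection{Preliminaries and summary of results}

A point $q\in\M$ with $D(p\parallel q)=D_\M(p)$ is a \emph{maximum likelihood estimate} (MLE) of $p$. The \emph{logarithmic Voronoi cell} at $q$ is
$$Q_q=\{p\in\Delta_{n-1}\,:\,q\text{ is an MLE of }p\}.$$
For the models considered here these cells are polytopes \cite{AH21}. We use this only as terminology: a vertex of $Q_q$ means an extreme point. We write $H(s)=-\sum_\ell s_\ell\log s_\ell$ for the entropy, with $0\log 0=0$. Section~\ref{sec:ml-one} uses Gibbs' inequality, which says that $D(s\parallel\theta)\geq0$ with equality only for $s=\theta$. In particular, $H(s)\leq\log(d+1)$ on $\Delta_d$, with equality only when $s$ is uniform.

Section~\ref{sec:linear} concerns linear models. The main theorem is Theorem~\ref{thm:linear}, and its proof depends on nothing else in the paper. Corollary~\ref{cor:all} adds a description of all maximizers. In Section~\ref{sec:ml-one}, Theorem~\ref{thm:box} gives the maximum and all maximizers for box models, and Theorem~\ref{thm:trapezoid} proves the conjecture in \cite[Section 6.3]{AH23}. We do not revisit the algorithm or the results on reducible models in \cite{AH23}.

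\section{Divergence from linear models}\label{sec:linear}

A \emph{linear model} is a nonempty intersection of $\Delta_{n-1}$ with an affine subspace. It is a polytope, and we need no other property of it.

\begin{theorem}\label{thm:linear}
Let $\M\subseteq\Delta_{n-1}$ be a linear model, or any nonempty polytope. Then the maximum divergence from $\M$ is achieved at a vertex of $Q_v$ for some vertex $v$ of $\M$. This maximizer can be chosen to be a vertex of $\Delta_{n-1}$, and
$$D(\M)=\log\frac1m,\qquad\text{where}\quad m=\min_{i\in[n]}\,\max_{w\in\M}\,w_i$$
and $\log(1/0)=+\infty$.
\end{theorem}

\begin{proof}
For each $i$, choose a vertex $v^i$ of $\M$ at which the $i$th coordinate is largest. Given $p\in\Delta_{n-1}$, the mixture $q=\sum_jp_jv^j$ lies in $\M$, and $q_i\geq p_iv^i_i\geq m\,p_i$ for all $i$. Hence
\begin{equation}\label{eq:linear}
D_\M(p)\,\leq\, D(p\parallel q)\,\leq\,\log\frac1m.
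\end{equation}
Now take $k$ with $v^k_k=m$. Over $w\in\M$, the divergence $D(e_k\parallel w)=\log(1/w_k)$ is smallest at $w=v^k$, where it equals $\log(1/m)$. So $e_k$ is a maximizer and lies in $Q_{v^k}$. It is an extreme point of $\Delta_{n-1}$, and therefore of the subset $Q_{v^k}$.
\end{proof}

The first assertion of Theorem~\ref{thm:linear} is the theorem of \cite[Section 2]{AH23}, with no genericity or support assumption. The case of equality in \eqref{eq:linear} gives more. For $S\subseteq[n]$, put $w(S)=\sum_{i\in S}w_i$.

\begin{cor}\label{cor:all}
Assume $m>0$. A distribution $p$ with support $S$ is a maximizer if and only if $w(S)\leq m$ for all $w\in\M$. Thus the maximizers form a union of faces of $\Delta_{n-1}$. Unless $\M=\Delta_{n-1}$, they all lie on the boundary of the simplex.
\end{cor}

\begin{proof}
If the condition holds, Jensen's inequality gives $D(p\parallel w)\geq-\log w(S)\geq\log(1/m)$ for all $w\in\M$, so $p$ is a maximizer. Conversely, a maximizer $p$ makes both inequalities in \eqref{eq:linear} tight. Then the mixture $q$ is an MLE of $p$, and $q_i=mp_i$ for $i\in S$. For every $w\in\M$ it follows that
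$$0\,\leq\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0^+}D\big(p\parallel q+\varepsilon(w-q)\big)\,=\,\sum_{i\in S}p_i\,\frac{q_i-w_i}{q_i}\,=\,1-\frac{w(S)}{m}.$$
The condition passes to subsets of $S$, so it defines a union of faces. For $S=[n]$ it forces $m=1$, and then $\M$ contains every $e_i$.
\end{proof}

\begin{example}
For $a\geq b>0$, consider the model from \cite[Section 2]{AH23} given by
$$\M=\left\{\left(\tfrac14+ax,\ \tfrac14+bx,\ \tfrac14-bx,\ \tfrac14-ax\right)\,:\,|x|\leq\tfrac1{4a}\right\}.$$
The four coordinates have maxima $\frac12,\frac{a+b}{4a},\frac{a+b}{4a},\frac12$, so $D(\M)=\log\frac{4a}{a+b}$. If $a>b$, the maximizers are exactly $e_2$ and $e_3$. If $a=b$, then $(\frac12,0,\frac12,0)$ is also a maximizer, and its only MLE is the midpoint of $\M$. So the theorem of \cite{AH23} is necessarily an existence statement: some maximizers need not have a vertex of $\M$ as an MLE.
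\end{example}

\section{Toric models of ML degree one}\label{sec:ml-one}

The models in this section are not convex. However, their estimated parameters are averages over the data, and we can again bound an average below by a single term.

\subsection{Multinomial weights}

For $y=(y_0,\ldots,y_d)\in\NN^{d+1}$ with sum $a$, let $\binom{a}{y}=\frac{a!}{y_0!\cdots y_d!}$. In this section $e_0,\ldots,e_d$ are the unit vectors of $\NN^{d+1}$. Note that $\binom ay$ is a positive integer, equal to $1$ exactly when $y=ae_\ell$ for some $\ell$. Given positive weights $c_x$ on a finite set $\mathfrak X$ and a distribution $p$ on $\mathfrak X$, put
$$L(p)=\sum_{x\in\supp(p)}p_x\log\frac{p_x}{c_x}.$$
The next lemma restates, for letter counts, the familiar fact that a random word has at least the entropy of its first letter. The same fact underlies the upper bound in \cite{AK06}.

\begin{lemma}\label{lem:counts}
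Let $a\geq1$. Suppose each $x\in\mathfrak X$ is assigned a vector $y(x)\in\NN^{d+1}$ with sum $a$ such that $c_x\geq\binom{a}{y(x)}$. Let $s=\frac1a\sum_xp_x\,y(x)\in\Delta_d$. Then
$$L(p)\leq-H(s).$$
If equality holds, then $c_x=\binom a{y(x)}$ and $s_\ell=p_xy_\ell(x)/a$ whenever $p_xy_\ell(x)>0$.
\end{lemma}

\begin{proof}
Suppose $p_xy_\ell(x)>0$. Keeping only the term indexed by $x$ in $s_\ell$, we get
\begin{equation}\label{eq:one-term}
c_x\,s_\ell\,\geq\,\binom{a}{y(x)}\,\frac{p_xy_\ell(x)}{a}\,=\,\binom{a-1}{y(x)-e_\ell}\,p_x\,\geq\,p_x.
\end{equation}
Thus $\log(p_x/c_x)\leq\log s_\ell$. Multiplying by $p_xy_\ell(x)/a$ and summing over these pairs $(x,\ell)$ gives $L(p)\leq-H(s)$. Equality forces every instance of \eqref{eq:one-term} to be tight, which gives the last claim.
\end{proof}

\subsection{Box model}

Fix $k\geq2$ and positive integers $d,a_1,\ldots,a_k$, and let $N=a_1+\cdots+a_k$. The states are the tables $x=(x_1,\ldots,x_k)$ whose $i$th row $x_i\in\NN^{d+1}$ has sum $a_i$. The \emph{box model} $\B=\B^{(d)}_{a_1,\ldots,a_k}$ consists of the distributions
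$$q_x(\theta)=c_x\prod_{i=1}^k\prod_{\ell=0}^d\theta_{i\ell}^{\,x_{i\ell}},\qquad c_x=\prod_{i=1}^k\binom{a_i}{x_i},\qquad\theta_1,\ldots,\theta_k\in\Delta_d.$$
For a distribution $p$ on the tables, let $s_i=\frac1{a_i}\sum_xp_xx_i\in\Delta_d$. Expanding the logarithm gives
$$D(p\parallel q(\theta))=L(p)+\sum_{i=1}^ka_iH(s_i)+\sum_{i=1}^ka_iD(s_i\parallel\theta_i).$$
By Gibbs' inequality, $q(\theta)$ is an MLE of $p$ exactly when $\theta_i=s_i$ for all $i$, and
\begin{equation}\label{eq:box-div}
D_\B(p)=L(p)+\sum_{i=1}^ka_iH(s_i).
\end{equation}
The logarithmic Voronoi cells are therefore the polytopes $Q_b=\{p:\sum_xp_x\,x=b\}$.

Given permutations $\pi=(\pi_2,\ldots,\pi_k)$ of $\{0,\ldots,d\}$, let $p^\pi$ be the uniform distribution on the $d+1$ tables
$$\big(a_1e_\ell,\ a_2e_{\pi_2(\ell)},\ \ldots,\ a_ke_{\pi_k(\ell)}\big),\qquad\ell=0,\ldots,d.$$
Different tuples $\pi$ give different distributions.

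\begin{theorem}[{\cite[Section 6.2]{AH23}}]\label{thm:box}
We have $D(\B)=(N-1)\log(d+1)$, and the maximizers are exactly the $[(d+1)!]^{k-1}$ distributions $p^\pi$. They are all vertices of the single polytope $Q_b$ with $b_{i\ell}=a_i/(d+1)$.
\end{theorem}

\begin{proof}
For each $i\in[k]$, equation \eqref{eq:box-div} and Lemma~\ref{lem:counts} with $y(x)=x_i$ give
\begin{equation}\label{eq:box-bound}
D_\B(p)\,\leq\,(a_i-1)H(s_i)+\sum_{j\neq i}a_jH(s_j)\,\leq\,(N-1)\log(d+1).
\end{equation}
For $p=p^\pi$, every $s_i$ is uniform and $L(p)=-\log(d+1)$. Hence $p^\pi$ attains the bound and lies in $Q_b$. The points of $Q_b$ supported within $\supp(p^\pi)$ form a face, and the first row of $\sum_xp_xx=b$ determines their weights. So this face is the vertex $p^\pi$.

Conversely, let $p$ be a maximizer, so that \eqref{eq:box-bound} is tight for every $i$. Fix $j\in[k]$ and $x\in\supp(p)$, and choose $i\neq j$. Tightness of the second inequality shows that $s_j$ is uniform. Tightness of the first gives $c_x=\binom{a_i}{x_i}$ by the lemma, so $\binom{a_j}{x_j}=1$ and $x_j=a_je_\ell$ for some $\ell$. The equality case of the lemma for row $j$ now reads $p_x=s_{j\ell}=1/(d+1)$. Thus $p$ is uniform on $d+1$ tables. Since $s_j$ is uniform, their $j$th rows are $a_je_0,\ldots,a_je_d$ in some order. This holds for every $j$, so $p=p^\pi$ for some $\pi$.
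\end{proof}

\begin{remark}\label{rem:multinomial}
The first paragraph of the proof is also valid for $k=1$. It recovers Jur\'i\v{c}ek's value $(a_1-1)\log(d+1)$ for the multinomial model \cite{Jur11}.
\end{remark}

\subsection{Trapezoid model}

Now let $a,b\geq1$ and $d\geq0$ be integers, and put $n_j=a+d(b-j)$. The \emph{trapezoid model} $\T=\T_{a,b,d}$ has states $(r,j)$ with $0\leq j\leq b$ and $0\leq r\leq n_j$. It consists of the distributions
$$q_{r,j}(\sigma,\tau)=c_{r,j}\,\sigma^r(1-\sigma)^{n_j-r}\,\tau^j(1-\tau)^{b-j},\qquad c_{r,j}=\binom bj\binom{n_j}r,\qquad\sigma,\tau\in[0,1].$$
These weights agree with those of \cite[Section 6.3]{AH23} by Vandermonde's identity. It is proved there that $D(\T)\leq(a+bd+b)\log2$, and the following statement is conjectured.

\begin{theorem}\label{thm:trapezoid}
We have $(a+b-1)\log2\leq D(\T_{a,b,d})\leq(a+bd+b-1)\log2$. The upper bound is an equality if and only if $d=0$.
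\end{theorem}

\begin{proof}
For $d=0$ the model is $\B^{(1)}_{a,b}$, and Theorem~\ref{thm:box} applies. Assume $d\geq1$. For a distribution $p$, put $t=\frac1b\sum_{r,j}j\,p_{r,j}$.

The distributions with $t=0$ are those supported on the states $(r,0)$. For them the choice $\tau=0$ is optimal, so $D_\T(p)$ is the divergence from the binomial model with $a+bd$ trials. By Remark~\ref{rem:multinomial}, its maximum is $(a+bd-1)\log2$. This value is at least the claimed lower bound and is strictly below the claimed upper bound.

Suppose $t>0$, and let $h=H(t,1-t)\leq\log 2$. Lemma~\ref{lem:counts} with $y(r,j)=(j,b-j)$ gives $L(p)\leq-h$. Therefore
\begin{align*}
D_\T(p)\,\leq\, D\big(p\parallel q(\tfrac12,t)\big)&=L(p)+\big(a+bd(1-t)\big)\log2+bh\\
&\leq(a+bd+b-1-bdt)\log2,
\end{align*}
which is again strictly below the upper bound.

Finally, $D_\T$ is the infimum of the continuous functions $D(\,\cdot\parallel q(\sigma,\tau))$ with $0<\sigma,\tau<1$. It is thus upper semicontinuous and attains its supremum on the simplex, so the strict inequality holds for $D(\T)$ as well.
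\end{proof}

\end{document}
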